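\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fin}{\mathcal{O}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\td}{{\rm td}}
\newcommand{\Adm}{{\rm Adm}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{On the Computability of Exponential Integer Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle {\small
\begin{quote}
\noindent{\sc Abstract. }
We study how hard it is to find, in a countable real closed exponential field, an integer part closed under $2^x$.
Ressayre's construction of such a ring can run beyond the least admissible ordinal, and no hyperarithmetical bound was known.
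We prove that one Turing jump of the atomic diagram always suffices, and that this bound is optimal already for models of the theory of the real exponential field.
The proof rests on a $\Pi^0_1$ criterion that guarantees that a finite tuple lies in an exponential integer part.
\end{quote}
}

\section{Introduction}

\noindent For real closed fields, computable model theory has studied the existence of computable copies \cite{KK,MO}, the complexity of residue field and value group sections \cite{KL}, and the complexity of integer parts \cite{DKL,KL,KL2}. Every real closed field has an integer part \cite{MR}. Ressayre \cite{Ressayre} proved that every real closed exponential field has an \emph{exponential} integer part, that is, one closed under $2^x$ on its positive elements. These rings link ordered fields with weak arithmetic \cite{Shepherdson,Jerabek,Kovalyov}.

\noindent The complexity of exponential integer parts was investigated by D'Aquino, Knight, Kuhlmann and Lange \cite{DKKL}. They found a low field, with a $\Delta^0_3$ residue field section and a $\Delta^0_3$ well ordering, on which Ressayre's construction is not completed in $L_{\omega_1^{CK}}$. They noted that recursively saturated fields have simpler exponential integer parts. For an arbitrary countable field $R$ they obtained one that lies in a fattening of the least admissible set over $R$. This leaves open whether a hyperarithmetical field must have a hyperarithmetical exponential integer part. We know of no later bound in the literature.

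\noindent We settle this problem and determine the exact bound. Every $X$-computable real closed exponential field has an $X'$-computable exponential integer part (Theorem~\ref{main}). On a cone of oracles $X$, the jump is necessary (Theorem~\ref{lower}).

\noindent Korovina and Kudinov \cite{KK} study a presented ordered field through the rational cuts of its elements and its archimedean part, and they reduce questions of computability to bounds on index sets. In our setting the cuts show that the absence of nonzero finite elements from a finitely generated substructure is a $\Pi^0_1$ condition. The archimedean part, which is closed under $2^x$, turns out to be so large that this condition is the only obstruction to extending the substructure. No generalised power series are needed.

\noindent Two ideas are borrowed. Enlarging a discrete ring by a generically shifted element is due to Wilkie \cite{Wilkie78}; see also \cite{BO,DKL}. Adjoining iterated logarithms goes back to Ressayre \cite{Ressayre}; see \cite[Section~4]{DKKL}. What is new is a single shift that controls all iterated exponentials at once, together with a count of transcendence degrees showing that the field contains such a shift.

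\smallskip
The sections are arranged as follows.

\noindent Section~\ref{prelim} fixes notation.

\noindent In Section~\ref{when} we reduce the problem to finding a suitable complement of the ring of finite elements.

\noindent In Section~\ref{arch} we study the archimedean part and construct generic shifts.

\noindent In Section~\ref{criterion} we prove the criterion of extendability.

\noindent In Section~\ref{index} we estimate the corresponding index sets and obtain the upper bound.

\noindent In Section~\ref{without} we prove the matching lower bound.

\section{Preliminaries}\label{prelim}

Background can be found in \cite{Soare} for computability theory, in \cite{EP} for valuations and in \cite{vdD} for o-minimality. We write $X'$ for the Turing jump of $X$ and $\bar y$ for a finite tuple. The transcendence degree of $G$ over $F$ is $\td(G/F)$, and $\td(G)=\td(G/\Q)$. For a subfield $F$ of a real closed field $R$, the real closure of $F$ is always taken inside $R$.

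\subsection{Exponential Fields and Integer Parts}

A \emph{real closed exponential field} is a real closed field $R$ with an isomorphism of ordered groups
\[
E:(R,+,<)\to(R^{>0},\cdot,<)\quad\mbox{such that}\quad E(1)=2 .
\]
The inverse of $E$ is denoted by $\log$, and we reserve the notation $2^r$ for the real function. Note that $E(qx)=E(x)^q$ for $q\in\Q$. The definition in \cite{DKKL} also contains a growth axiom, which we do not need.

An \emph{integer part} of $R$ is a subring $I$, with least positive element $1$, such that for every $x\in R$ there is $i\in I$ with $i\leq x<i+1$. This $i$ is unique and is denoted by $\lfloor x\rfloor$. The integer part is \emph{exponential} if $E(i)\in I$ for all positive $i\in I$.

Until the end of Section~\ref{index}, $R$ is a countable real closed exponential field.

\subsection{Finite Elements and the Archimedean Part}

An element $x$ is \emph{finite} if $|x|\leq n$ for some $n\in\omega$, and \emph{infinite} otherwise. The finite elements form a ring $\Fin$. As in \cite{KK}, $\Sp(x)$ is the real number infinitely close to $x\in\Fin$. For a subfield $F\subseteq R$ we put
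\[
\Sp(F)=\{\Sp(x)\mid x\in F\cap\Fin\}
\]
and call this subfield of $\R$ the \emph{archimedean part} of $F$.

Let $v$ be the natural valuation. Thus $v(x)\geq v(y)$ iff $|x|\leq n|y|$ for some $n\in\omega$, and $v(0)=\infty$. An element $x$ is finite iff $v(x)\geq0$. The value group of $F$ is $vF$. We use the following standard facts.
\begin{enumerate}
\item[(V1)] If the nonzero terms of a finite sum have pairwise distinct values, then the value of the sum is the least value of a term.
\item[(V2)] Let $u_1,\dots,u_m\in\Fin$ be such that $\Sp(u_1),\dots,\Sp(u_m)$ are algebraically independent over $\Sp(F)$. Then for $P\in F[U_1,\dots,U_m]$ the value $v(P(\bar u))$ is the least value of a coefficient of $P$. In particular, $\td(\Sp(G)/\Sp(F))\leq\td(G/F)$ for subfields $F\subseteq G$.
\item[(V3)] If $g\neq0$ is algebraic over $F$, then $n\cdot v(g)\in vF$ for some $n\geq1$.
\end{enumerate}
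Since $E$ is increasing and $E(q)=2^q$ for $q\in\Q$, we also have the following.
\begin{enumerate}
\item[(E1)] $v(E(x))=0$ iff $x$ is finite. If $x$ is positive and infinite, then $E(x)$ is infinite.
\item[(E2)] $\Sp(E(x))=2^{\Sp(x)}$ for finite $x$.
\end{enumerate}

\subsection{Computable Presentations}

The field $R$ is \emph{$X$-computable} if its elements are identified with the natural numbers so that $+$, $\cdot$, $E$ and $<$ are computable in $X$. In that case the rational cuts
\[
\{q\in\Q\mid q\leq x\},\qquad \{q\in\Q\mid q\geq x\}\qquad (x\in R)
\]
form an $X$-computable family. An element is finite iff both of its cuts are nonempty. Hence $\Fin$ is $X$-c.e.

\section{When $\Z+A$ is an exponential integer part}\label{when}

\begin{definition}
A set $A\subseteq R$ is \emph{closed} if it is a $\Q$-linear subspace, $A\cdot A\subseteq A$, and $E(a)\in A$ for all positive $a\in A$. A closed set $A$ is \emph{admissible} if $A\cap\Fin=\{0\}$. The least closed set containing a tuple $\bar y$ is denoted by $\gen{\bar y}$.
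\end{definition}

The empty tuple generates the admissible set $\{0\}$. The union of a chain of admissible sets is admissible.

\begin{proposition}\label{eip}
If $A$ is admissible and $A+\Fin=R$, then $I=\Z+A$ is an exponential integer part of $R$.
\end{proposition}
\begin{proof}
The set $I$ is a ring. If $n\in\Z$ and $a\in A\setminus\{0\}$, then $n+a$ is infinite. So $1$ is the least positive element of $I$.

Given $x\in R$, take $a\in A$ with $x-a$ finite, and $n\in\Z$ with $n\leq x-a<n+1$. Then $n+a\leq x<n+a+1$.

Finally, let $n+a>0$, where $n\in\Z$ and $a\in A$. If $a=0$, then $E(n+a)=2^n\in\Z$. Otherwise $a>0$ and $E(n+a)=2^nE(a)\in A$.
\end{proof}

\section{Archimedean Part and Generic Shifts}\label{arch}

In this section we show that $\Sp(R)$ is large, while a subfield that contains a finitely generated admissible set and enough logarithms can still have a small archimedean part.

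We use the following theorem of Diaz \cite{Diaz}. Let $\alpha\neq0$ be algebraic with a fixed nonzero logarithm, and let $\beta$ be algebraic of degree $d\geq2$. Then
\[
\td\,\Q\big(\alpha^{\beta},\alpha^{\beta^2},\dots,\alpha^{\beta^{d-1}}\big)\geq\Big\lfloor\frac{d+1}{2}\Big\rfloor .
\]
Taking $\alpha=2$ and $\beta=2^{1/d}$, we see that the numbers $2^\beta$, with $\beta$ real algebraic, generate a field of infinite transcendence degree.

\begin{proposition}\label{shift}
Let $G\subseteq R$ be a subfield such that $\td(\Sp(G))$ is finite. Then there is $c\in\Fin$ such that
\begin{equation}\label{gauss}
v\Big(\sum_{j,q}g_{j,q}\,c^jE(qc)\Big)=\min_{j,q}v(g_{j,q})
\end{equation}
for every finite sum over distinct pairs $(j,q)\in\omega\times\Q$ with coefficients $g_{j,q}\in G$.
\end{proposition}
\begin{proof}
Put $k=\Sp(G)$. By the theorem of Diaz, there are real algebraic $\beta_0$ and $\beta_1$ such that $2^{\beta_0}$ and $2^{\beta_1}$ are algebraically independent over $k$. Let $r_0=2^{\beta_0}$, and let $\Omega$ be the algebraic closure of $k(r_0)$ in $\mathbb{C}$. We have
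\[
2^{r_0+\beta_1}/2^{r_0}=2^{\beta_1}\notin\Omega .
\]
So for some $\beta\in\{0,\beta_1\}$ the number $r=r_0+\beta$ satisfies $2^r\notin\Omega$. Since $r\in\Omega$ is transcendental over $k$, the numbers $r$ and $2^r$ are algebraically independent over $k$.

The field $R$ contains the real algebraic numbers. Put $c=E(\beta_0)+\beta\in\Fin$. By (E2), $\Sp(c)=r$ and $\Sp(E(c/n))=2^{r/n}$ for $n\geq1$.

To prove \eqref{gauss}, multiply the sum by a power of $E(c)$, which has value $0$, so that all $q$ become nonnegative. If $n$ is a common denominator of the numbers $q$, then the sum is a polynomial in $c$ and $E(c/n)$ with coefficients $g_{j,q}$. Now (V2) applies.
\end{proof}

\begin{proposition}\label{hull}
Suppose that $A=\gen{y_1,\dots,y_n}$ is admissible and $x\in R$. Then there is a real closed subfield $G\subseteq R$ such that
\begin{enumerate}
\item[(a)] $G$ contains $A$, $E(A)$, $x$ and $E(x)$;
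\item[(b)] $\log g\in G+\Fin$ for every positive $g\in G$;
\item[(c)] $\td(\Sp(G))\leq n+2$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{monomials}
Let $V\subseteq R$ be a $\Q$-linear subspace with $V\cap\Fin=\{0\}$, and let $F=\Q(E(V))$. Then $\Sp(F)=\Q$, and $vF=\{v(E(a))\mid a\in V\}$. In particular, $vF$ is divisible.
\end{lemma}
\begin{proof}
By (E1), distinct $a\in V$ give distinct values $v(E(a))$. Hence every nonzero $\Q$-linear combination of elements of $E(V)$ has the form $qE(a)(1+\varepsilon)$, where $q\in\Q\setminus\{0\}$, $a\in V$ and $v(\varepsilon)>0$. Every nonzero element of $F$ is a quotient of two such combinations, so it has the same form. If its value is $0$, then $a=0$ and its image under $\Sp$ is $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hull}]
We construct increasing sequences of $\Q$-linear subspaces $V_s$ and real closed subfields $G_s$. With $F_s=\Q(E(V_s))$, they will satisfy
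\begin{equation}\label{inv}
V_s\cap\Fin=\{0\},\qquad V_s\cup E(V_s)\subseteq G_s,\qquad \td(G_s/F_s)\leq n+2 .
\end{equation}
Fix a list $g_0,g_1,\dots$ in which every positive element of $R$ occurs infinitely often.

\smallskip
\noindent{\bf Step 0.} Let $V_0=A$, and let $G_0$ be the real closure of $F_0(y_1,\dots,y_n,x,E(x))$. The set $A\cap G_0$ is closed and contains $y_1,\dots,y_n$, so $A\subseteq G_0$. Thus \eqref{inv} holds.

\smallskip
\noindent{\bf Step s+1.} If $g_s\notin G_s$ or $v(g_s)\in vF_s$, change nothing. Otherwise put $V_{s+1}=V_s+\Q\log g_s$, and let $G_{s+1}$ be the real closure of $G_s(\log g_s)$.

We check \eqref{inv} in the second case. If $a+q\log g_s$ were finite with $a\in V_s$ and $q\in\Q\setminus\{0\}$, then $v(g_s)=v(E(-a/q))\in vF_s$. Hence $V_{s+1}\cap\Fin=\{0\}$. Next, $E(a+q\log g_s)=E(a)g_s^q\in G_{s+1}$. Finally, by Lemma~\ref{monomials} and (V3), the element $g_s\in F_{s+1}$ is transcendental over $F_s$. Therefore
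\[
\td(G_{s+1}/F_{s+1})\leq\td(G_{s+1}/F_s)-1\leq\td(G_s/F_s)\leq n+2 .
\]

\smallskip
Let $G=\bigcup_sG_s$. It is real closed and satisfies (a). By Lemma~\ref{monomials}, (V2) and \eqref{inv}, we have $\td(\Sp(G_s))\leq n+2$ for every $s$. This gives (c).

For (b), let $g\in G$ be positive and choose $s$ with $g=g_s\in G_s$. Then $v(g)\in vF_{s+1}$, so $v(g)=v(E(a))$ for some $a\in V_{s+1}\subseteq G$. By (E1), $\log g-a$ is finite.
\end{proof}

\section{Criterion of Extendability}\label{criterion}

\begin{theorem}\label{extension}
Suppose that $A=\gen{\bar y}$ is admissible and $x\in R\setminus(A+\Fin)$. Then there is $y\in x+\Fin$ such that $\gen{\bar y,y}$ is admissible.
\end{theorem}

Take $G$ as in Proposition~\ref{hull} and then $c$ as in Proposition~\ref{shift}. Put
\[
y=x+c,\qquad B=\Q+A,\qquad C=A+yB[y],\qquad W=A+\Q y .
\]
Then $B$ is a subring of $G$ with $B\cap\Fin=\Q$, and $A$ is an ideal of $B$. Consequently $C$ is an ideal of $B[y]$, and $B[y]\subseteq G[c]$. Since $y\notin A+\Fin$, we have
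\begin{equation}\label{W}
W\cap\Fin=\{0\}.
\end{equation}

Call a $\Q$-linear subspace $S\subseteq R$ \emph{free} if
\[
S\cap(G+\Fin)=W .
\]
By \eqref{W}, a free subspace contains no nonzero finite element. So it suffices to find a closed free subspace. We treat polynomials first, by Wilkie's argument \cite{Wilkie78}, and then exponentials.

\begin{lemma}\label{poly}
The subspace $C$ is free, and $B[y]\cap\Fin=\Q$.
\end{lemma}
\begin{proof}
Suppose that $P\in B[Y]$, $g\in G$ and $P(y)-g$ is finite. We claim that
\begin{equation}\label{linear}
P=b+qY\quad\mbox{for some } b\in B \mbox{ and } q\in\Q .
\end{equation}
Let $P=\sum_{j\leq d}b_jY^j$ with $b_d\neq0$. We may assume that $d\geq1$. By Taylor's formula,
\[
P(y)-g=(P(x)-g)+\sum_{j=1}^d\frac{P^{(j)}(x)}{j!}\,c^j .
\]
All coefficients on the right belong to $G$, so by \eqref{gauss} they are finite. The coefficient of $c^d$ is $b_d$, hence $b_d\in B\cap\Fin=\Q$. If $d\geq2$, then the coefficient of $c^{d-1}$ is $db_dx+b_{d-1}$. Its finiteness gives $x\in B+\Fin=A+\Fin$, a contradiction. This proves \eqref{linear}.

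Every element of $C$ is $P(y)$ for some $P\in B[Y]$ with $P(0)\in A$. If it lies in $G+\Fin$, then it lies in $W$ by \eqref{linear}. Conversely, $W\subseteq C$ and $W\subseteq G+\Fin$. So $C$ is free.

Finally, by \eqref{linear} with $g=0$, a finite element of $B[y]$ belongs to $\Q+W$. By \eqref{W} it is rational.
\end{proof}

\begin{lemma}\label{nocancel}
Let $S$ be free, let $s_0,\dots,s_m\in S$ be pairwise incongruent modulo $A$, and let $h_0,\dots,h_m\in G[c]$. Then
\[
v\Big(\sum_{i\leq m}h_iE(s_i)\Big)=\min_{i\leq m}v\big(h_iE(s_i)\big).
\]
\end{lemma}
\begin{proof}
We may discard the terms with $h_i=0$. Divide the remaining indices into blocks according to the coset $s_i+W$.

Consider one block $J$, and let $s\in S$ represent its coset. For $i\in J$ write $s_i=s+a_i+q_iy$ with $a_i\in A$ and $q_i\in\Q$. The numbers $q_i$, $i\in J$, are distinct because the $s_i$ are incongruent modulo $A$. We have
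\[
h_iE(s_i)=E(s)\,\tilde h_i\,E(q_ic),\qquad\mbox{where}\quad \tilde h_i=h_iE(a_i)E(x)^{q_i}.
\]
Here $\tilde h_i\in G[c]$, because $G$ is real closed and contains $E(A)$ and $E(x)$. By \eqref{gauss}, $v(\tilde h_i)$ is the least value of a coefficient of $\tilde h_i$. Applying \eqref{gauss} again, now to $\sum_{i\in J}\tilde h_iE(q_ic)$, we get
\[
v\Big(\sum_{i\in J}h_iE(s_i)\Big)=v(E(s))+\min_{i\in J}v(\tilde h_i)=\min_{i\in J}v\big(h_iE(s_i)\big).
\]
Moreover, this value belongs to $v(E(s))+vG$.

Suppose that the sums over two different blocks, with representatives $s$ and $s'$, have the same value. Then $v(E(s-s'))=v(g)$ for some positive $g\in G$. By (E1), $s-s'-\log g$ is finite. By Proposition~\ref{hull}(b),
\[
s-s'\in S\cap(G+\Fin)=W,
\]
which is a contradiction. Thus the block sums have pairwise distinct values, and (V1) completes the proof.
\end{proof}

For a $\Q$-linear subspace $S\subseteq R$ define
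\[
S^+=C+\sum_{s\in S,\ s>0}B[y]\,E(s).
\]
This is a $\Q$-linear subspace. It is closed under multiplication, since $C$ is an ideal of $B[y]$ and $E(s)E(s')=E(s+s')$.

\begin{lemma}\label{step}
If $S$ is free, then $S^+$ is free.
\end{lemma}
\begin{proof}
Clearly $W\subseteq S^+\cap(G+\Fin)$. Conversely, let $z\in S^+$ and $g\in G$ be such that $z-g$ is finite. Write
\[
z=z_0+\sum_{i=1}^mh_iE(s_i),\qquad z_0\in C,\quad h_i\in B[y],\quad s_i\in S,\quad s_i>0,
\]
with $m$ as small as possible. Minimality has three consequences.
\begin{itemize}
\item Every $h_i$ is nonzero.
\item No $s_i$ belongs to $A$. Otherwise $E(s_i)\in A$, and $h_iE(s_i)\in C$ could be absorbed into $z_0$.
\item The $s_i$ are pairwise incongruent modulo $A$. Indeed, if $i\neq j$ and $0\leq s_j-s_i\in A$, then $E(s_j-s_i)\in B$. The two terms could then be merged into $\big(h_i+h_jE(s_j-s_i)\big)E(s_i)$.
\end{itemize}
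So Lemma~\ref{nocancel} applies with $s_0=0$ and $h_0=z_0-g$. It gives
\[
v\big(h_iE(s_i)\big)\geq v(z-g)\geq0\qquad(1\leq i\leq m).
\]
On the other hand, let $1\leq i\leq m$. Then $v(h_i)\leq0$, since $h_i\neq0$ and $B[y]\cap\Fin=\Q$. The positive element $s_i$ of the free subspace $S$ is infinite, so $v(E(s_i))<0$. Hence $v(h_iE(s_i))<0$.

It follows that $m=0$. Thus $z\in C\cap(G+\Fin)$, which equals $W$ by Lemma~\ref{poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
Put $S_0=C$ and $S_{j+1}=S_j^+$. Since $S_0\subseteq S_1$ and the operation $S\mapsto S^+$ is monotone, the sequence is increasing. By Lemmas~\ref{poly} and~\ref{step}, every $S_j$ is free. So the union $A^*=\bigcup_jS_j$ is free, and $A^*\cap\Fin=\{0\}$.

By construction, $A^*$ is closed and contains $A$ and $y$. Therefore $\gen{\bar y,y}\subseteq A^*$ is admissible.
\end{proof}

Applying Theorem~\ref{extension} successively to the elements of $R$, we obtain the criterion.

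\begin{corollary}\label{crit}
A finite tuple $\bar y$ is contained in an admissible set $A$ with $A+\Fin=R$ if and only if $\gen{\bar y}$ has no nonzero finite element. In that case $\bar y$ lies in an exponential integer part of $R$.
\end{corollary}

\section{Index Sets vs. Exponential Integer Parts}\label{index}

Now assume that $R$ is $X$-computable, and consider the index sets
\begin{align*}
\Adm&=\{\bar y\mid \gen{\bar y}\cap\Fin=\{0\}\},\\
\Cov&=\{(\bar y,x)\mid x\in\gen{\bar y}+\Fin\}.
\end{align*}
The set $\gen{\bar y}$ is generated from $\bar y$ by $X$-computable operations, so it is $X$-c.e.\ uniformly in $\bar y$. The set $\Fin$ is $X$-c.e.\ as well. Therefore
\begin{equation}\label{bounds}
\Adm\in\Pi^0_1(X),\qquad \Cov\in\Sigma^0_1(X).
\end{equation}

\begin{theorem}\label{main}
Every $X$-computable real closed exponential field has an exponential integer part $I$ such that $I$ and the function $x\mapsto\lfloor x\rfloor$ are computable in $X'$. The procedure is uniform in the presentation, and $I$ can be chosen to contain any given tuple from $\Adm$.
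\end{theorem}
\begin{proof}
Let $x_s$ be the element of $R$ with number $s$. Using the oracle $X'$, we construct tuples $\bar y^{\,s}\in\Adm$, each extending the previous one.

\smallskip
\noindent{\bf Step 0.} Let $\bar y^{\,0}$ be the given tuple, or the empty tuple if none is given.

\smallskip
\noindent{\bf Step s+1.} By \eqref{bounds}, we can decide which of the following cases holds.

\noindent{\bf Case 1.} $(\bar y^{\,s},x_s)\in\Cov$. Put $\bar y^{\,s+1}=\bar y^{\,s}$.

\noindent{\bf Case 2.} $(\bar y^{\,s},x_s)\notin\Cov$. Search for $y\in R$ such that $y-x_s\in\Fin$ and $(\bar y^{\,s},y)\in\Adm$. Both conditions are decidable in $X'$, and by Theorem~\ref{extension} the search terminates. Put $\bar y^{\,s+1}=(\bar y^{\,s},y)$.

\smallskip
The set $A=\bigcup_s\gen{\bar y^{\,s}}$ is admissible. Since $x_s\in\gen{\bar y^{\,s+1}}+\Fin$ for every $s$, we have $A+\Fin=R$. By Proposition~\ref{eip}, $I=\Z+A$ is an exponential integer part.

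To compute $\lfloor x_s\rfloor$, find $\bar y^{\,s+1}$ and search for $a\in\gen{\bar y^{\,s+1}}$ and $n\in\Z$ with $n+a\leq x_s<n+a+1$. Then $\lfloor x_s\rfloor=n+a$. Finally, $x_s\in I$ iff $\lfloor x_s\rfloor=x_s$.
\end{proof}

\begin{corollary}
Every low real closed exponential field has a $\Delta^0_2$ exponential integer part. Every arithmetical (hyperarithmetical) real closed exponential field has an arithmetical (hyperarithmetical) exponential integer part.
\end{corollary}

\begin{remark}
Our integer parts are not obtained from truncation closed embeddings into Hahn fields, and we make no claim about the complexity of the embeddings used in \cite{Ressayre,DKKL}. Our proof is also restricted to countable fields, whereas Ressayre's existence theorem holds in every cardinality.
\end{remark}

\section{Fields without Computable Integer Parts}\label{without}

Let $T$ be the theory of $(\R,+,\cdot,<,2^x)$. Its models are real closed exponential fields and satisfy the growth axiom of \cite{DKKL}. By Wilkie's theorem \cite{Wilkie96}, $T$ is o-minimal. We use two consequences of o-minimality \cite{vdD}.
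\begin{itemize}
\item A definable partial function $\R\to\R$ is, on some ray $(u_0,+\infty)$, either nowhere defined or everywhere defined and constant or strictly monotone.
\item In a model of $T$, the definable closure of any set is an elementary submodel.
\end{itemize}

\begin{theorem}\label{lower}
For every $X\geq_T T$ there is an $X$-computable model $R$ of $T$ such that $X'\leq_T X\oplus I$ for every integer part $I$ of $R$.
\end{theorem}

We keep a generator infinite until a c.e.\ event occurs, and then make it rational. The events are given by Dekker's deficiency set \cite{Dekker}. For other codings of this kind, see \cite{KK,KL}.

Fix $X$-computable lists $\varphi_0,\varphi_1,\dots$ of all formulas in the variables $x_0,x_1,\dots$, and $f_0,f_1,\dots$ of all total functions of finitely many of these variables that are definable without parameters. We arrange that $\varphi_m$ and $f_m$ involve only $x_0,\dots,x_m$.

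Write $\mathsf{Q}u\,\varphi$ for $(\exists u_0)(\forall u>u_0)\,\varphi$. By o-minimality, $\mathsf{Q}$ commutes with the Boolean connectives in $\R$.

A \emph{position} on $x_0,\dots,x_{s-1}$ consists of a set of \emph{active} indices $j_1<\dots<j_l$ below $s$ and a rational value $r_j$ for every other index $j<s$. A formula $\varphi(x_0,\dots,x_{s-1})$ \emph{holds in the position} if
\[
\R\models\mathsf{Q}x_{j_l}\cdots\mathsf{Q}x_{j_1}\,\varphi^*,
\]
where $\varphi^*$ is obtained by substituting $r_j$ for every inactive $x_j$. The formulas that hold in a position form a complete type of $T$. This type is decidable in $X$, uniformly in the position.

\begin{lemma}\label{freeze}
Let $j$ be the largest active index of a position on $x_0,\dots,x_{s-1}$, and let $\Sigma$ be a finite set of formulas that hold in it. Then we can find, computably in $X$, a number $r\in\Q$ with the following property. After $j$ is made inactive with $r_j=r$, all formulas of $\Sigma$ still hold, and so do the formulas
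\begin{equation}\label{avoid}
|f_m-x_j|\leq1\ \to\bigwedge_{z\in\Z,\ |z-r|\leq1}f_m\neq z\qquad(m<s).
\end{equation}
\end{lemma}
\begin{proof}
The quantifier on $x_j$ is the outermost one, so $\Sigma$ is preserved for all sufficiently large $r$. Let $\bar{\mathsf{Q}}$ be the block of the remaining quantifiers. For $m<s$, the formula
\[
\bar{\mathsf{Q}}\,\big(|f_m-x_j|\leq1\wedge f_m=z\big)^*
\]
in the free variables $x_j$ and $z$ defines the graph of a partial function $z=h_m(x_j)$. The formula \eqref{avoid} fails in the new position only if $h_m(r)$ is defined and is an integer.

We have $|h_m(u)-u|\leq1$ wherever $h_m$ is defined. So on some ray $h_m$ is either nowhere defined or strictly increasing. In both cases, each bounded interval of this ray contains only finitely many $u$ with $h_m(u)\in\Z$. Hence a suitable rational $r$ exists. The requirements on $r$ are decidable in $X$, so $r$ can be found by search.
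\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $e:\omega\to\omega$ be an injective $X$-computable function with range $X'$. We construct a sequence of positions together with a growing finite set $\Sigma$ of formulas that hold in the current position. The function $e$ will be increasing on the active indices. We start with no variables and $\Sigma=\emptyset$.

\smallskip
\noindent{\bf Step s.} We are given a position on $x_0,\dots,x_{s-1}$.
\begin{enumerate}
\item The active indices $j$ with $e(j)>e(s)$ form a final segment of the active indices. Make them inactive one at a time, in decreasing order, using Lemma~\ref{freeze}. Each time, add $x_j=r$ and the formulas \eqref{avoid} to $\Sigma$.
\item Add $s$ as an active index. The new outermost quantifier is vacuous on the formulas of $\Sigma$, so they still hold.
\item Add to $\Sigma$ whichever of $\varphi_s$ and $\neg\varphi_s$ holds in the current position.
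\end{enumerate}

The formulas put into $\Sigma$ form a complete type $p(x_0,x_1,\dots)$ of $T$, and $p\leq_TX$. Let $\bar b=(b_0,b_1,\dots)$ realise $p$, and let
\[
R=\{f_m(\bar b)\mid m\in\omega\}
\]
be the definable closure of $\bar b$. Then $R\models T$. The type $p$ decides all atomic relations between the elements $f_m(\bar b)$. So $R$ has an $X$-computable presentation in which the maps $m\mapsto f_m(\bar b)$ and $j\mapsto b_j$ are $X$-computable.

Let $I$ be an integer part of $R$. Given $j$, use $X\oplus I$ to find $m$ such that
\[
f_m(\bar b)\in I\quad\mbox{and}\quad|f_m(\bar b)-b_j|\leq1 .
\]
Suppose that $j$ is made inactive at a step $s>m$, with value $r$. Then $b_j=r$, so $f_m(\bar b)$ is a finite element of $I$. Hence it is an integer within distance $1$ of $r$, which contradicts \eqref{avoid}. So $j$ is either made inactive by step $m$ or never.

Thus $X\oplus I$ computes the set of indices that stay active forever, namely
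\[
\{j\mid(\forall s>j)\ e(s)>e(j)\}.
\]
This set is infinite. Given $n$, find $j$ in it with $e(j)>n$. Then $n\in X'$ iff $n\in\{e(0),\dots,e(j)\}$. Therefore $X'\leq_TX\oplus I$.
\end{proof}

\begin{corollary}
Let $X\geq_TT$ and $Y\geq_TX$. Then every $X$-computable real closed exponential field has a $Y$-computable exponential integer part if and only if $Y\geq_TX'$.
\end{corollary}

\begin{corollary}
If Schanuel's conjecture holds, then there is a computable real closed exponential field all of whose exponential integer parts compute the halting problem.
\end{corollary}

The first corollary combines Theorems~\ref{main} and~\ref{lower}. The second follows from Theorem~\ref{lower} with $X=\emptyset$, since Schanuel's conjecture implies that $T$ is decidable \cite{MW}.

\bigskip
\begin{thebibliography}{99}

\bibitem{BO}
Berarducci~A. and Otero~M., A recursive nonstandard model of normal open induction, J. Symbolic Logic 61, 1996, pp. 1228--1241.

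\bibitem{DKKL}
D'Aquino~P., Knight~J.~F., Kuhlmann~S. and Lange~K., Real closed exponential fields, Fund. Math. 219, 2012, pp. 163--190. arXiv:1112.4062.

\bibitem{DKL}
D'Aquino~P., Knight~J.~F. and Lange~K., Limit computable integer parts, Arch. Math. Logic 50, 2011, pp. 681--695.

\bibitem{Dekker}
Dekker~J.~C.~E., A theorem on hypersimple sets, Proc. Amer. Math. Soc. 5, 1954, pp. 791--796.

\bibitem{Diaz}
Diaz~G., Grands degr\'es de transcendance pour des familles d'exponentielles, J. Number Theory 31, 1989, pp. 1--23.

\bibitem{vdD}
van den Dries~L., \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{EP}
Engler~A.~J. and Prestel~A., \emph{Valued Fields}, Springer, 2005.

\bibitem{Jerabek}
Je\v{r}\'abek~E., Models of $\mathsf{VTC}^0$ as exponential integer parts, Math. Logic Quarterly 69, 2023. arXiv:2209.01197.

\bibitem{KL}
Knight~J.~F. and Lange~K., Complexity of structures associated with real closed fields, Proc. London Math. Soc. 107, 2013, pp. 177--197.

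\bibitem{KL2}
Knight~J.~F. and Lange~K., Lengths of developments in $K((G))$, Selecta Math. 25, 2019.

\bibitem{KK}
Korovina~M.~V. and Kudinov~O.~V., On the computability of ordered fields, arXiv preprint, July 2020.

\bibitem{Kovalyov}
Kovalyov~K., Some conservativity results for weak arithmetic theories in a language with exponentiation, 2026. arXiv:2611.32205.

\bibitem{MW}
Macintyre~A. and Wilkie~A.~J., On the decidability of the real exponential field, in: \emph{Kreiseliana}, A~K~Peters, 1996, pp. 441--467.

\bibitem{MO}
Miller~R. and Ocasio Gonz\'alez~V., Degree spectra of real closed fields, Arch. Math. Logic 58, 2019, pp. 387--411.

\bibitem{MR}
Mourgues~M.-H. and Ressayre~J.-P., Every real closed field has an integer part, J. Symbolic Logic 58, 1993, pp. 641--647.

\bibitem{Ressayre}
Ressayre~J.-P., Integer parts of real closed exponential fields (extended abstract), in: \emph{Arithmetic, Proof Theory, and Computational Complexity}, Oxford University Press, 1993, pp. 278--288.

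\bibitem{Shepherdson}
Shepherdson~J.~C., A non-standard model for a free variable fragment of number theory, Bull. Acad. Polon. Sci. 12, 1964, pp. 79--86.

\bibitem{Soare}
Soare~R.~I., \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

\bibitem{Wilkie78}
Wilkie~A.~J., Some results and problems on weak systems of arithmetic, in: \emph{Logic Colloquium '77}, North-Holland, 1978, pp. 285--296.

\bibitem{Wilkie96}
Wilkie~A.~J., Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, J. Amer. Math. Soc. 9, 1996, pp. 1051--1094.

\end{thebibliography}
\end{document}
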